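\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\gr}[2]{\langle #1,#2\rangle}

\title{A short proof of the classification of symmetries,\\
conservation laws and cosymmetries\\
of the isothermal no-slip drift flux model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Opanasenko, Bihlo, Popovych and Sergyeyev found all generalized symmetries, local conservation laws and cosymmetries of the isothermal no-slip drift flux model. We give a short proof of the whole classification, including the results on the Klein--Gordon equation on which it rests. The main simplification is that the cosymmetry equations express the triviality of one explicit conservation law. We also recover the characteristics of the conservation laws and show that a single law of order zero generates all the others.
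\end{abstract}

\section{Introduction}

In Riemann invariants, the isothermal no-slip drift flux model is
\begin{equation}\label{sys}
\Delta^i:=r^i_t+V^ir^i_x=0\quad(i=1,2,3),\qquad (V^1,V^2,V^3)=(u+1,\,u-1,\,u),
\end{equation}
where $u=r^1+r^2$ is the velocity. The density of the mixture is $\rho=e^{r^1-r^2}$.

\paragraph{Previous results.}
After partial results in \cite{OBPS1}, Opanasenko, Bihlo, Popovych and Sergyeyev classified the generalized symmetries, cosymmetries and local conservation laws of \eqref{sys} of all orders \cite[Theorems 10, 13, 15]{OBPS}. They also found the characteristics of these laws and a generating set of two laws \cite[Theorems 18, 21]{OBPS}. (Numbers refer to the arXiv version.)

Theirs is the only proof I know. It imports the symmetries and conservation laws of the Klein--Gordon equation from Opanasenko and Popovych \cite{OP}. That paper counts the linear symmetries of each order, excludes nonlinear ones by a theorem of Shapovalov and Shirokov \cite{SS}, singles out the variational ones and applies Noether's theorem. In \cite{OBPS}, the symmetries of \eqref{sys} are then found by passing to an auxiliary system, solving a lifting problem there and transforming back. The cosymmetries need a separate induction on the order. Its base case takes a further linearity argument and the analysis of an overdetermined system of arbitrary size.

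\paragraph{What is new.}
The classification is that of \cite{OBPS}. The proof is simpler in three main respects.
\begin{enumerate}
\item The cosymmetries follow from the conservation laws through one identity, \eqref{key}, and the fact that an exponential is not a polynomial. The induction and its base case disappear.
\item The symmetries are read off from the linearized continuity equation. No auxiliary system or transformation of vector fields is needed.
\item One recurrence gives all symmetries of the Klein--Gordon equation, without assuming linearity. This replaces both the dimension count and the Shapovalov--Shirokov theorem.
\end{enumerate}
As a small addition, Theorem~\ref{second} replaces the two generating laws by one.

The variables below, the freezing of coordinates and the first assertion of Lemma~\ref{adv} come from \cite{OBPS}; for the invariants $\omega_k$ see also \cite{Doyle}. The reduction in the proof of Theorem~\ref{main}(b) is a shortened form of the one in \cite{OBPS}. The operators $R_{k,l}$, and the recurrence \eqref{rec} in the linear case, come from \cite{OP}. The bilinear form we use is the classical one from Green's identity (cf.\ \cite{AB}), and Lemma~\ref{kgcl} uses Anco's scaling argument \cite{Anco}. No result of these papers is assumed. Beyond basic variational calculus and the Poincar\'e lemma, we use only the following textbook fact, in its local form \cite[\S4.3, Theorem 4.26]{Olver}.

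\begin{quote}
\textbf{(C)} Let $\Delta=0$ be a system that has Cauchy--Kovalevskaya form after a linear change of its two independent variables. Every conservation law is represented by a horizontal 1-form $\theta$ such that $d\theta=\sum_i\lambda^i\Delta^i\,\mathrm{vol}$ identically. The restriction of $\lambda$ to the equation, called the \emph{characteristic}, depends only on the law and determines it.
\end{quote}

The Hamiltonian structures and recursion operators constructed in \cite{OBPS} are not part of the classification and are not discussed here.

\section{Statement}

As in \cite{OBPS}, everything is local and we divide by $r^1_x$ and $r^2_x$. The infinite prolongation of \eqref{sys} has coordinates $t$, $x$, $r^i_k=\p_x^kr^i$. Fix a base point with $r^1_xr^2_x\ne0$. Let $\F$ be the algebra of germs at this point of smooth functions of finitely many coordinates, with total derivatives $D_t$, $D_x$. Put
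\begin{gather*}
A=\rho^{-1}D_x,\qquad B=D_t+uD_x,\qquad \omega_k=A^kr^3\quad(k\ge0),\\
y=r^1/2,\qquad z=-r^2/2,\qquad E=e^{y+z}=\sqrt\rho,\qquad q=E(x-V^1t),\\
Y=\frac1{r^1_x}(D_x-B),\qquad Z=-\frac1{r^2_x}(D_x+B),\qquad J=yY-zZ .
\end{gather*}
Let $\W\subset\F$ consist of the functions of the $\omega_k$. Let $\G\subset\F$ consist of the functions of $t,x,r^1_k,r^2_k$.

A \emph{symmetry} (a generalized symmetry in reduced evolutionary form) is a solution $\eta\in\F^3$ of the linearized system
\begin{equation}\label{sym}
(B+D_x)\eta^1=-r^1_xS,\qquad (B-D_x)\eta^2=-r^2_xS,\qquad B\eta^3=-r^3_xS,
\end{equation}
where $S=\eta^1+\eta^2$. A \emph{cosymmetry} is a solution $\lambda\in\F^3$ of the adjoint system
\begin{equation}\label{cosym}
\begin{aligned}
(B+D_x)\lambda^1&=r^2_x(\lambda^2-\lambda^1)+r^3_x\lambda^3,\\
(B-D_x)\lambda^2&=r^1_x(\lambda^1-\lambda^2)+r^3_x\lambda^3,\qquad B\lambda^3=-u_x\lambda^3 .
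\end{aligned}
\end{equation}

We write a current with density $T$ and flux $F$ as the form $T\,dx-F\,dt$, and use the horizontal differential $df=D_tf\,dt+D_xf\,dx$. \emph{Conservation laws} are closed 1-forms modulo exact ones, and $\sim$ denotes equality modulo exact forms. The mass form and the Green form are
\[
\mu=\rho\,(dx-u\,dt),\qquad \gr fg=f\,Yg\,dy+g\,Zf\,dz .
\]

For $k\ge0$ and $l\in\mathbb Z$ let
\[
R_{k,l}=(J+l/2)^k\,Y^l\quad(l\ge0),\qquad R_{k,l}=(J+l/2)^k\,Z^{-l}\quad(l<0).
\]
Let $\U$ be the span of these operators, and $\U_-$ the span of those with $k+l$ odd. Let $\K_0$ be the space of solutions $\Phi(y,z)$ of $\Phi_{yz}=\Phi$, and put
\[
\K=\K_0+\U q,\qquad \K_-=\K_0+\U_-q .
\]

\begin{theorem}\label{main}
\textup{(a)} The symmetries of \eqref{sys} are exactly the triples $c\,\eta_*+\eta_\Gamma+(0,0,\Omega)$ with $c\in\R$, $\Gamma\in\K$, $\Omega\in\W$, where
\[
\eta_*^i=(x-V^it)\,r^i_x,\qquad
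\eta_\Gamma=E^{-1}\bigl(r^1_x(Y+1)\Gamma,\ r^2_x(Z+1)\Gamma,\ 2r^3_x\Gamma\bigr).
\]

\textup{(b)} The conservation laws of \eqref{sys} are exactly the classes of the forms
\[
\Omega\mu+\gr qg,\qquad \Omega\in\W,\quad g\in\K_- .
\]
Such a form is exact if and only if $g=2cE$ and $\Omega\in c+A\W$ for some $c\in\R$.

\smallskip
\textup{(c)} The cosymmetries of \eqref{sys} are exactly the triples
\[
\rho\,(\Omega,-\Omega,\gamma)+E\,(-Yg,\,g,\,0),\qquad g\in\K,\quad \Omega,\gamma\in\W,\quad \omega_1\gamma=A\Omega .
\]
\end{theorem}

If $r^3_x\ne0$ at the base point, then $\Omega$ in (c) is arbitrary and $\gamma=A\Omega/\omega_1$. Section~\ref{dict} matches these formulas with the lists in \cite{OBPS}.

\section{Coordinates}

The continuity equation $B\rho=-u_x\rho$ says that $d\mu=0$. By \eqref{sys},
\begin{equation}\label{frame}
dx-V^1dt=\frac{2\,dy}{r^1_x},\qquad dx-V^2dt=-\frac{2\,dz}{r^2_x},\qquad
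\mu=\rho\Bigl(\frac{dy}{r^1_x}-\frac{dz}{r^2_x}\Bigr).
\end{equation}
Hence
\[
df=Af\,\mu+Bf\,dt=Yf\,dy+Zf\,dz ,
\]
and $d^2=0$ gives $[A,B]=[Y,Z]=0$. All four operators preserve $\G$.

\paragraph{The advected variables.}
We have $\omega_k=\rho^{-k}r^3_k+{}$terms of lower order, so we may use the $\omega_k$ as coordinates in place of the $r^3_k$. In particular $\G\cap\W=\R$. Since $B\omega_k=A^kBr^3=0$ and $B\G\subset\G$, the operator $B$ treats the $\omega_k$ as parameters. It commutes with differentiation and integration in $\omega_k$, and with \emph{freezing} $\omega_k$ at its value at the base point.

The \emph{$\omega$-order} of $f\notin\G$ is the largest $n$ with $f_{\omega_n}\ne0$. For this $n$,
\begin{equation}\label{top}
(Af)_{\omega_{n+1}}=f_{\omega_n},\qquad (Bf)_{\omega_{n+1}}=0 .
\end{equation}
So each of $Y$ and $Z$ raises the $\omega$-order by exactly one.

\begin{lemma}\label{adv}
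We have $\ker B=\W$. If $Bf\in\G$, then $f\in\G+\W$. If $f\in\G$ and $Bf=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
Modulo terms of order at most $k$,
\begin{equation}\label{lead}
Br^1_k\equiv-r^1_{k+1},\qquad Br^2_k\equiv r^2_{k+1}.
\end{equation}
Let $Bf=0$. If $k$ were the largest index for which $f$ depends on $r^1_k$ or $r^2_k$, then $Bf$ would depend on $r^1_{k+1}$ or $r^2_{k+1}$. So there is no such index. Now $f_t+uf_x=0$ with $f$ independent of $u$, whence $f\in\W$. If $Bf\in\G$ and $f_0$ is $f$ with all $\omega_k$ frozen, then $B(f-f_0)=0$. The last assertion follows from $\G\cap\W=\R$.
\end{proof}

\paragraph{The hodograph variables.}
Put $p=E(x-V^2t)=q+2Et$. Since $u=2(y-z)$, differentiation gives
\begin{equation}\label{dq}
\begin{aligned}
dq&=(2q-p)\,dy+p\,dz+E(dx-V^1dt),\\
dp&=q\,dy+(2p-q)\,dz+E(dx-V^2dt).
\end{aligned}
\end{equation}
By \eqref{frame}, $Zq=p$ and $Yp=q$. Thus $q$ solves the Klein--Gordon equation
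\[
Lq=0,\qquad L:=YZ-1 .
\]
With $K:=(Y+Z-2)q$, the other two coefficients in \eqref{dq} give
\begin{equation}\label{K}
K=2E/r^1_x,\qquad ZK=-2E/r^2_x .
\end{equation}

Let $q_k=Y^kq$ and $q_{-k}=Z^kq$ for $k\ge0$. Then $y$, $z$ and the $q_k$, $k\in\mathbb Z$, are coordinates for $\G$. Indeed, $y,z,q_0,q_{-1}$ replace $r^1,r^2,x,t$. By \eqref{K}, $q_1,q_{-2}$ replace $r^1_x,r^2_x$. By \eqref{lead} and induction, for $k\ge2$ the functions $q_k,q_{-k-1}$ are nonvanishing multiples of $r^1_k,r^2_k$, respectively, plus terms of lower order. Writing $\p_k=\p/\p q_k$, we have on $\G$
\begin{equation}\label{YZ}
Y=\p_y+\sum_kq_{k+1}\p_k,\qquad Z=\p_z+\sum_kq_{k-1}\p_k .
\end{equation}
So $\G$ is the algebra of differential functions on the equation $q_{yz}=q$.

\section{The Klein--Gordon equation}

We have $YJ=(J+1)Y$ and $ZJ=(J-1)Z$. Hence $Y$, $Z$, $J$ commute with $L$. The formal adjoint $\dagger$ with respect to $dy\wedge dz$ reverses products and changes the signs of $Y,Z,J$. The same two relations therefore give
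\begin{equation}\label{parity}
R_{k,l}^\dagger=(-1)^{k+l}R_{k,l}.
\end{equation}

\begin{lemma}\label{kg}
The kernel of $L$ in $\F$ is $\K$. The functions $R_{k,l}q$ are linearly independent modulo $\K_0$.
\end{lemma}

\begin{proof}
Clearly $L\K=0$. By \eqref{YZ},
\begin{equation}\label{window}
R_{j,n-j}\,q=y^jq_n+\text{a combination of }q_{n-2j},\dots,q_{n-1}\text{ with coefficients in }\R[y,z].
\end{equation}
The leading terms $y^jq_n$ are distinct, which proves independence.

Let $Lf=0$. Then $f\in\G$, since otherwise $YZ$ would raise its $\omega$-order. Put $\varphi_k=\p_kf$, and choose $m\le n$ so that $\varphi_k=0$ for $k\notin[m,n]$. Since $[\p_k,Y]=\p_{k-1}$ and $[\p_k,Z]=\p_{k+1}$, applying $\p_{k-1}$ to $Lf=0$ gives
\begin{equation}\label{rec}
Y\varphi_k=-Z\,(Y\varphi_{k-1}+\varphi_{k-2}).
\end{equation}
For $k=n+2$ this says that $Z\varphi_n=0$. Moreover,
\[
Y^j\varphi_k=0\qquad\text{whenever } j\ge0 \text{ and } 2j>k-m .
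\]
This is trivial for $k<m$. For $k\ge m$ it follows by induction on $k$, on applying $Y^{j-1}$ to \eqref{rec}.

A function in $\G$ killed by $Y$ and $Z$ is constant, by Lemma~\ref{adv}. Successive integration therefore gives $\varphi_n=\sum_{2j\le n-m}c_jy^j$ with $c_j\in\R$. By \eqref{window}, the solution $f-\sum_jc_jR_{j,n-j}q$ depends only on $y,z,q_m,\dots,q_{n-1}$. Repeating this step, we reach an element of $\K_0$.
\end{proof}

For all $f$ and $g$,
\begin{equation}\label{green}
d\gr fg=(g\,Lf-f\,Lg)\,dy\wedge dz,\qquad \gr fg+\gr gf=d(fg).
\end{equation}
Let $f,g\in\K$ and write $\gr fg=P\,dy+Q\,dz$, so that $ZP=YQ$. For $X=Y,Z,J$, the form $\gr{Xf}g+\gr f{Xg}$ equals $dP$, $dQ$, $d(yP-zQ)$, respectively. Hence
\begin{equation}\label{rules}
\gr fg\sim-\gr gf,\qquad \gr{Rf}g\sim\gr f{R^\dagger g}\qquad(f,g\in\K,\ R\in\U),
\end{equation}
with potentials in $\G$. In particular, for $\Phi\in\K_0$, formulas \eqref{frame} and \eqref{K} give
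\begin{equation}\label{hydro}
E\Phi_y(dx-V^1dt)+E\Phi\,(dx-V^2dt)=\gr K\Phi\sim-\gr q{(Y+Z+2)\Phi}.
\end{equation}
The case $\Phi=E$ is
\begin{equation}\label{mass}
\mu+\gr q{2E}\in d\G .
\end{equation}

\begin{lemma}\label{kgcl}
Every closed 1-form with coefficients in $\G$ lies in $\gr qg+d\G$ for exactly one $g\in\K_-$.
\end{lemma}

\begin{proof}
We apply (C) to $q_{yz}=q$. In this proof, then, $q$ is an unconstrained function of $y,z$, with total derivatives $Y,Z$. Suppose that $Lg=M(Lq)$ for some operator $M$ in total derivatives. By \eqref{green} and integration by parts, $\gr qg$ has characteristic $g-M^\dagger q$. In particular, for $\Phi\in\K_0$ and $R\in\U$,
\begin{equation}\label{char}
\gr q{\Phi+Rq}\quad\text{has characteristic}\quad\Phi+(R-R^\dagger)q .
\end{equation}
On $\K_-$ this is the bijection $\Phi+Rq\mapsto\Phi+2Rq$. By (C), it remains to show that every characteristic lies in $\K_-$.

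Let $f\,Lq$ be a total divergence. Its variational derivative vanishes, that is,
\[
Lf=-\ell_f^\dagger(Lq),
\]
where $\ell_f$ is the linearization of $f$. By Lemma~\ref{kg}, $f=\Phi+Rq$ on the equation, with $\Phi\in\K_0$ and $R\in\U$. Taking $M=-\ell_f^\dagger$, we see that $\gr qf$ has characteristic $f+\ell_fq$. Scaling $q$ preserves the equation, so on it $\ell_fq=\sum_kq_k\p_kf=Rq$. Comparison with \eqref{char} gives $2Rq=(R-R^\dagger)q$, which lies in $\U_-q$ by \eqref{parity}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{(a) Symmetries}

The first two equations in \eqref{sym} read
\[
r^2_x\,Z\eta^1=r^1_xS,\qquad r^1_x\,Y\eta^2=r^2_xS .
\]
Since $Y$ and $Z$ raise the $\omega$-order, they force $\eta^1,\eta^2\in\G$. They hold for the translation $\eta^i=r^i_x$. Using this, we find that the substitution $\eta^1=r^1_xf/E$, $\eta^2=r^2_xg/E$ turns them into
\begin{equation}\label{fg}
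Zf=g,\qquad Yg=f .
\end{equation}

Let $\eta$ be a symmetry. The third equation is $B\eta^3=-\omega_1\rho S$. Differentiate it in $\omega_1$ and freeze all $\omega_k$. This gives $h\in\G$ with $Bh=-\rho S$, and then $\eta^3=\omega_1h+\Omega$ with $\Omega\in\W$ by Lemma~\ref{adv}.

The difference of the first two equations in \eqref{sym} is the linearized continuity equation $B(\eta^1-\eta^2)+A(\rho S)=0$. Therefore $B$ kills
\[
c:=Ah-\eta^1+\eta^2\in\G,
\]
and $c$ is constant. (The same combination occurs in a recursion operator in \cite[\S8]{OBPS}.) The triple $\eta_*=xr_x+tr_t$ is a symmetry, because \eqref{sys} is invariant under dilations of $(t,x)$. It has $h=\rho(x-ut)$ and $c=1$. After subtracting $c\,\eta_*+(0,0,\Omega)$ from $\eta$, we may thus assume that
\begin{equation}\label{h}
D_xh=\rho(\eta^1-\eta^2),\qquad Bh=-\rho(\eta^1+\eta^2),\qquad \eta^3=\omega_1h .
\end{equation}

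The first two equalities say that $2\rho\eta^1=r^1_xYh$ and $2\rho\eta^2=r^2_xZh$. So, with $h=2E\Gamma$, conditions \eqref{h} are equivalent to $\eta=\eta_\Gamma$. They imply the third equation in \eqref{sym}. Finally, for $f=(Y+1)\Gamma$ and $g=(Z+1)\Gamma$, each equation in \eqref{fg} is $L\Gamma=0$. By Lemma~\ref{kg}, $\eta_\Gamma$ is a symmetry if and only if $\Gamma\in\K$. \qed

\subsection*{(b) Conservation laws}

A form $\theta=\tau\mu+\sigma\,dt$ is closed if and only if $B\tau=A\sigma$. Together with \eqref{green}, this shows that the listed forms are closed.

Let $\theta$ be closed, and suppose that $\sigma\notin\G$ has $\omega$-order $n$. By \eqref{top}, $B\tau_{\omega_{n+1}}=\sigma_{\omega_n}$. Integration in $\omega_n$ gives $h$ with $Bh=\sigma-\sigma_0$, where $\sigma_0$ is $\sigma$ with $\omega_n$ frozen. Replacing $\theta$ by $\theta-dh$ replaces $\sigma$ by $\sigma_0$. So we may assume that $\sigma\in\G$. Then $B\tau\in\G$, and by Lemma~\ref{adv} there is $\Omega\in\W$ with $\tau-\Omega\in\G$. Lemma~\ref{kgcl}, applied to $\theta-\Omega\mu$, gives the required representative.

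Suppose that $\Omega\mu+\gr qg=dh$. Then $Bh\in\G$, so $h=h_0+W$ with $h_0\in\G$ and $W\in\W$. The form
\[
(\Omega-AW)\,\mu=dh_0-\gr qg
\]
has coefficients in $\G$, so $\Omega-AW$ is a constant $c$. By \eqref{mass}, $\gr q{g-2cE}\in d\G$, and Lemma~\ref{kgcl} gives $g=2cE$. The converse follows from \eqref{mass} and $(AW)\mu=dW$. \qed

\subsection*{(c) Cosymmetries}

Write $\lambda=(Ea,Eb,\rho\gamma)$ and $N=\omega_1\gamma$. The third equation in \eqref{cosym} is $B\gamma=0$, that is, $\gamma\in\W$. The first two are
\[
E^{-1}(Za+b)=-\rho N/r^2_x,\qquad E^{-1}(Yb+a)=-\rho N/r^1_x .
\]
By \eqref{frame}, these are the $dz$ and $dy$ components of the single equation
\begin{equation}\label{key}
\boxed{\;N\mu+\gr{E^{-1}}{a+b}=d(a/E).\;}
\end{equation}

Let $\lambda$ be a cosymmetry, and apply $d$ to \eqref{key}. Since $N\mu$ is closed and $E^{-1}\in\K_0$, formula \eqref{green} gives $L(a+b)=0$. So $a+b=\Phi+Rq$ with $\Phi\in\K_0$ and $R\in\U$. The closed form $\gr{E^{-1}}\Phi$ involves only $y$ and $z$, so it is exact by the Poincar\'e lemma. By \eqref{rules}, equation \eqref{key} now gives
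\[
N\mu+\gr q{-R^\dagger(E^{-1})}\sim0,\qquad\text{where } R^\dagger(E^{-1})\in\K_0 .
\]
By (b), $-R^\dagger(E^{-1})=2cE$ and $N=c+A\Omega$ for some $c\in\R$ and $\Omega\in\W$. But $E\,R^\dagger(E^{-1})$ is a polynomial in $y,z$, and $E^2=e^{2y+2z}$ is not. Hence $c=0$ and $\omega_1\gamma=A\Omega$.

Whenever $\Omega,\gamma\in\W$ and $\omega_1\gamma=A\Omega$, the triple $\rho(\Omega,-\Omega,\gamma)$ is a cosymmetry, since for it \eqref{key} reads $(A\Omega)\mu=d\Omega$. Subtracting this triple leaves the case $\gamma=0$. There the equations are $a=-Yb$ and $Lb=0$, and Lemma~\ref{kg} completes the proof. \qed

\section{Comparison with the original lists}\label{dict}

Our $Y,Z,J,q$ are the $\tilde{\mathcal D}_y,\tilde{\mathcal D}_z,\tilde{\mathcal J},\tilde q$ of \cite{OBPS}, and $\Phi_{yz}=\Phi$ is their equation $\Phi_{r^1r^2}=-\Phi/4$. The space $\U$ is also spanned by the $J^kY^l$ and $J^kZ^l$ with $k,l\ge0$, or by the same products in reverse order. So (a) and (c) are Theorems 10 and 13 of \cite{OBPS}.

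Written as forms, the three families of currents in \cite[Theorem 15]{OBPS} are
\[
\Omega\mu\quad(\Omega\in\W),\qquad \gr K\Phi\quad(\Phi\in\K_0),\qquad 2\gr{R_{k,l}q}q\quad(k+l\text{ odd}).
\]
In view of \eqref{rules} and \eqref{hydro}, to pass from (b) to this list we need only the image and kernel of $Y+Z+2=Y(Z+1)^2$ on $\K_0$. The operator $Y$ is invertible there, with inverse $Z$.

Given $\Phi\in\K_0$, the Poincar\'e lemma gives $\Psi(y,z)$ with $d(E\Psi)=\gr E\Phi$. Then $\Psi_y+\Psi=\Phi_y$ and $\Psi_z+\Psi=\Phi$, whence $\Psi_{yz}=\Psi$. Thus
\begin{equation}\label{onto}
(Z+1)\K_0=\K_0 .
\end{equation}
An element of $\K_0$ killed by $Z+1$ is also killed by $Y+1$, so it is a multiple of $E^{-1}$. Hence $Y+Z+2$ maps $\K_0$ onto itself with a two-dimensional kernel, which is spanned by $E^{-1}$ and $(y-z)E^{-1}$.

So the three families span all conservation laws, and (b) gives all relations between them:
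\begin{itemize}
\item $\Omega$ is defined modulo $A\W$, and the first two families share the form $\mu=\gr K{E/2}$, as stated in \cite{OBPS};
\item $\Phi=E^{-1}$ and $\Phi=(y-z)E^{-1}$ give the constant currents $(0,-2)$ and $(1,1)$, which are trivial and should also be discarded.
\end{itemize}

\section{Characteristics and generation}

The next theorem contains Theorems 18 and 21 of \cite{OBPS}. The two generating laws found there are represented by
\[
\theta_1=r^3\mu,\qquad \theta_2=(x-ut)\,\mu+\rho t\,dt .
\]
The second form is closed because $B(x-ut)=t(r^1_x-r^2_x)=A(\rho t)$.

\begin{theorem}\label{second}
\textup{(a)} Let $\Omega\in\W$, $\Phi\in\K_0$ and $R\in\U_-$. As a conservation law of \eqref{sys}, the form $\Omega\mu+\gr q{\Phi+Rq}$ has characteristic
\[
\rho\Bigl(\tilde\Omega,\,-\tilde\Omega,\,\sum_k(-A)^k\Omega_{\omega_k}\Bigr)+\frac E2\,(-Yf,\,f,\,0),
\]
where $\tilde\Omega=\Omega-\sum_{0\le j<k}\omega_{k-j}(-A)^j\Omega_{\omega_k}$ and $f=\Phi+2Rq$.

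\smallskip
\textup{(b)} Every conservation law of \eqref{sys} is obtained by applying one symmetry to $\theta_1+\theta_2$.
\end{theorem}

\begin{proof}
(a) For an evolution system, the characteristic is the variational derivative of the density. Put $\varepsilon=\delta r^1-\delta r^2$. Then $\delta\rho=\varepsilon\rho$ and $\delta\omega_{k+1}=A\,\delta\omega_k-\varepsilon\omega_{k+1}$, so
\[
\delta\omega_k=A^k\delta r^3-\sum_{0\le j<k}A^j(\varepsilon\,\omega_{k-j}).
\]
Since $A$ is skew-adjoint with respect to $\rho\,dx$, integration by parts in $\delta(\rho\Omega)$ gives the first summand.

For the second, we work off the equation and treat $(t,x,r^1,r^2)\mapsto(y,z,q,p)$ as a point transformation. The identities \eqref{dq} still hold. Their exterior products with $dy$ and $dz$, respectively, give
\[
(q_z-p)\,dy\wedge dz=\tfrac12E\Delta^1\,dt\wedge dx,\qquad
(p_y-q)\,dy\wedge dz=\tfrac12E\Delta^2\,dt\wedge dx .
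\]
By \eqref{char}, the Klein--Gordon characteristic of $\gr q{\Phi+Rq}$ is $f$. Substitute $Lq=Y(q_z-p)+(p_y-q)$ in $f\,Lq\,dy\wedge dz$ and integrate by parts once. This gives the second summand.

\smallskip
(b) Closed forms with the same density differ by an exact form $\sigma(t)\,dt$, so it suffices to compute densities. The symmetry $(0,0,\Omega)$ sends $\theta_1+\theta_2$ to $\Omega\mu$. By \eqref{h}, the symmetry $\eta_\Gamma$ sends the density $\rho r^3$ of $\theta_1$ to the trivial density $D_x(r^3h)$. It sends the density of $\theta_2$ to
\[
Eq\,\eta_\Gamma^1-Ep\,\eta_\Gamma^2=r^1_x\,qf-r^2_x\,p\,Zf,\qquad\text{where now } f=(Y+1)\Gamma .
\]
This is the density of $2\gr f{Zq}$. By \eqref{rules},
\[
\gr f{Zq}\sim\gr q{Zf}=\gr q{(Z+1)\Gamma}.
\]

Let $\mathcal I$ be the space of those $g\in\K$ for which $\gr qg\sim\gr q{(Z+1)\Gamma}$ for some $\Gamma\in\K$. By Theorem~\ref{main}(b), it remains to show that $\mathcal I=\K$. By \eqref{onto}, $\mathcal I$ contains $\K_0$. If $k+l$ is even, then $\gr q{R_{k,l}q}\sim0$ by \eqref{parity} and \eqref{rules}, so $R_{k,l}q\in\mathcal I$. If $k+l$ is odd, then $ZJ=(J-1)Z$ gives
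\[
(Z+1)R_{k,l}\,q=R_{k,l}\,q+R_{k,l-1}\,q+\text{a linear combination of the }R_{j,l-1}\,q\text{ with }j<k .
\]
Here $k+l-1$ is even, so $R_{k,l}q\in\mathcal I$ by induction on $k$.
\end{proof}

\end{document}
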